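\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\SQ}{\mathrm{S}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp wavelet criteria for the Sobolev wavefront set]{Wavelet characterizations of the Sobolev wavefront set: exact criteria, optimal exponents and optimal numbers of vanishing moments}
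\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how directional smoothness of finite order is reflected in the continuous wavelet transform over an irreducibly admissible dilation group $H\subset\mathrm{GL}(d,\RR)$. The direct and inverse theorems of F\"uhr and Ghandehari are separated by a gap that can grow with the order of smoothness. We show that the problem is governed by a single matrix $Y$ in the Lie algebra of $H$. Its eigenvalues determine exactly which groups resolve the wavefront set by the decay of the coefficients of one wavelet. For these groups we find the optimal exponents in both theorems, which differ by $\tr Y$, and the necessary and sufficient number of vanishing moments.

We also prove that no pointwise bound on the coefficients closes the gap, for any group and any Schwartz wavelet. In contrast, a criterion that keeps the phases of the coefficients is exact for every nonzero Schwartz wavelet over every microlocally admissible group, and a square function criterion is exact for H\"ormander's $\HH^s$ wavefront set.
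\end{abstract}

\maketitle

\noindent{\small\textbf{Keywords:} wavefront set; continuous wavelet transform; dilation group; vanishing moments; shearlets}

\noindent{\small\textbf{AMS Subject Classification:} 42C15; 42C40; 46F12}

\section{Introduction}

Directional wavelet systems are built on the expectation that the coefficients of a signal are small wherever the signal is smooth in the direction in which the wavelet oscillates. For smoothness of infinite order this expectation is a theorem. Rapid decay of the coefficients characterizes the complement of the wavefront set for curvelets \cite{CaDo}, for shearlets \cite{KuLa,Gr}, and for the wavelet transforms $W_\psi$ attached to many dilation groups $H$ \cite{FeFuVo,ADDDF}. The present paper treats smoothness of finite order in the last of these settings.

A pair $(x,\xi)$ is an $N$-regular directed point of $u\in\SSS'(\RR^d)$ if the Fourier transform of a localization of $u$ near $x$ is $O(|\eta|^{-N})$ in a cone around $\xi$. F\"uhr and Ghandehari \cite{FG} call the set of the remaining pairs the Sobolev wavefront set, and they single out the equivalence
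\begin{equation}\label{eq:ideal}
(x,\xi)\text{ is $N$-regular for }u\iff |W_\psi u(y,h)|\le C\|h\|^N\ \text{ for all }(y,h)\in U\times K
\end{equation}
as the ideal result. Here $U$ is a neighborhood of $x$, and $K\subset H$ consists of dilations that produce small wavelets oscillating in directions near $\xi$. What they prove is a direct theorem (``$\Rightarrow$'') and an inverse theorem (``$\Leftarrow$'') in which the exponent $N$ is replaced by
\begin{equation}\label{eq:old}
N-\tfrac12\alpha_1d\qquad\text{and}\qquad \alpha_1N+\tfrac32\alpha_1d+\alpha_2,
\end{equation}
respectively. The constants depend on $H$, and $\alpha_1>1$ for shearlet groups. To pass from bandlimited to compactly supported wavelets, they need three further assumptions on $H$ and many vanishing moments, and their inverse theorem needs a real-valued wavelet. They leave open whether the gap in \eqref{eq:old} can be closed or at least kept bounded, and how their assumptions relate to the cone approximation property of \cite{FeFuVo}.

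More precise results are available for special systems in the plane. Grohs \cite{Gr} proved direct and inverse theorems for parabolic shearlets. H\"ormander's $\HH^s$ wavefront set, the $L^2$ counterpart of the notion above, was characterized by square functions of bandlimited curvelets by Cand\`es and Donoho \cite{CaDo}, and of bandlimited shearlets by Han, Paul and Shukla \cite{HPS}.

We answer the questions of \cite{FG} in all dimensions. The starting point is that the Lie algebra of $H$ contains an essentially unique matrix $Y$ with $Y^T\xi=\xi$, and that the elements of $K$ agree with $\exp((\log a)Y)$ up to bounded factors. Let $\tau=\tr Y$, and let $\lmin,\lmax$ be the extreme real parts of the other $d-1$ eigenvalues of $Y$. The appropriate measure of scale turns out to be $\varrho(h)=|\det h|^{1/\tau}$ rather than $\|h\|$.

\subsection{Overview of the paper and main results}

Our main results are the following.
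\begin{itemize}
\item Theorem \ref{thm:exact} characterizes $N$-regular directed points without any gap, by local averages of the demodulated wavelet coefficients. It holds for every microlocally admissible group and every nonzero Schwartz wavelet.
\item Theorem \ref{thm:groups} shows that coefficient decay resolves the wavefront set if and only if $0<\lmin\le\lmax<1$. The remaining items refer to such groups, unless stated otherwise.
\item Theorem \ref{thm:N} replaces the two bounds of \cite{FG} by $\varrho(h)^{N-\tau/2}$ and $\varrho(h)^{N+\tau/2}$. The inverse theorem needs no vanishing moments. The direct theorem holds for all $u$ with $\widehat{\varphi u}=O(|\eta|^{-N_0})$, where $\varphi$ is a cutoff and $N_0<N$, exactly when the number $r$ of vanishing moments satisfies
\[
r+1\ \ge\ \frac{N-\lmax N_0}{1-\lmax}.
\]
The inequality must be strict if $Y$ has a nontrivial Jordan block at an eigenvalue with real part $\lmax$.
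\item Theorem \ref{thm:Hs} characterizes the $\HH^s$ wavefront set by a square function, again with the necessary and sufficient number of vanishing moments.
\item Theorem \ref{thm:sharp} shows that the exponents $N\pm\tau/2$ are optimal. It also shows that every criterion that is monotone in $|W_\psi u|$ loses at least $\tau/2$ orders of smoothness, a value that is attained. Theorem \ref{thm:noweight} disproves \eqref{eq:ideal} for all groups, all Schwartz wavelets and all weights in place of $\|h\|^N$.
\end{itemize}

Section \ref{sect:basic} fixes the notation and introduces $Y$. Section \ref{sect:arbitrary} contains the criteria that need only microlocal admissibility. They rest on a local inversion at one fixed dilation, so that neither wavelet inversion nor convolution over the group is used. Section \ref{sect:groups} classifies the groups, Section \ref{sect:moments} treats wavelets with finitely many vanishing moments, and Section \ref{sect:sharp} proves the optimality of the exponents. Section \ref{sect:shearlet} specializes the results to shearlet dilation groups and compares them with earlier work.

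\section{Regular directed points, wavelet transforms and the scaling generator}\label{sect:basic}

\subsection{Regular directed points}

Throughout, $d\ge2$, $\jb\eta=1+|\eta|$, $e_\eta(y)=e^{2\pi i y\cdot\eta}$ and $\FF f(\eta)=\widehat f(\eta)=\int f\,\overline{e_\eta}$. We write $A\lesssim B$ for $A\le CB$, with $C$ independent of the running variables, and $A\asymp B$ for $A\lesssim B\lesssim A$. For an open set $W\subset S^{d-1}$ and $R>0$, put
\[
C(W)=\{t\omega: t>0,\ \omega\in W\},\qquad C(W,R)=\{\eta\in C(W):|\eta|>R\}.
\]

Let $u\in\SSS'(\RR^d)$ and $N,s\in\RR$. The pair $(x,\xi)\in\RR^d\times S^{d-1}$ is \textbf{$N$-regular} for $u$ if there are $\varphi\in C_c^\infty(\RR^d)$, equal to one near $x$, and a neighborhood $W$ of $\xi$ such that $\jb\cdot^N\widehat{\varphi u}\in L^\infty(C(W))$. It is \textbf{$\HH^s$-regular} if instead $\jb\cdot^s\widehat{\varphi u}\in L^2(C(W))$, and \textbf{regular} if one choice of $\varphi$ and $W$ works for all $N$. If $W=S^{d-1}$ can be taken, we say that $u$ is $N$-regular, or $\HH^s$-regular, \textbf{at $x$}. A tempered distribution of order $N(u)$ in the sense of \cite{FG} is $(-N(u))$-regular at every point.

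The next lemma is standard; compare \cite[Lemma 8.1.1]{Ho}.

\begin{lem}\label{lem:cutoff}
Let $f\in\SSS'$, $\varphi\in\SSS$, $t\in\RR$, $1\le p\le\infty$ and $\overline{W'}\subset W$. If the restriction of $\widehat f$ to $C(W)$ is a function with $\jb\cdot^t\widehat f\in L^p(C(W))$, then $\jb\cdot^t\widehat{\varphi f}\in L^p(C(W'))$.
\end{lem}

\begin{proof}
Write $\widehat f=F_1+F_2$, where $\jb\cdot^tF_1\in L^p(\RR^d)$ and $F_2$ vanishes on $C(W)$. The inequalities of Peetre and Young give $\jb\cdot^t(\widehat\varphi*F_1)\in L^p$. Since $\eta\in C(W')$ has distance at least $c|\eta|$ from $\supp F_2$, the function $\widehat\varphi*F_2$ decays rapidly on $C(W')$.
\end{proof}

Hence at an $N$-regular or $\HH^s$-regular pair there are neighborhoods $U$ of $x$ and $W$ of $\xi$ such that the defining estimate holds for all $\varphi\in C_c^\infty(U)$. Also, if $\widehat u$ vanishes on $C(W)$, then all pairs in $\RR^d\times W$ are regular.

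\begin{example}\label{ex:lac}
For $\beta\in\RR$ let $u^\beta=\sum_{k\ge0}2^{-k\beta}e_{2^k\xi}$. Then $\widehat{\varphi u^\beta}(2^k\xi)=2^{-k\beta}\widehat\varphi(0)+O(2^{-kM})$ for every $M$. So $(x,\xi)$ is not $N$-regular for $u^\beta$ when $N>\beta$. For $\beta>0$ the function $u^\beta$ is bounded. Thus for every $N>0$ there is $u\in L^2$ for which $(x,\xi)$ is not $N$-regular.
\end{example}

\subsection{Continuous wavelet transforms}

Let $H<\mathrm{GL}(d,\RR)$ be a closed subgroup with left Haar measure $\dd h=\dd\mu_H(h)$. We always assume that $H$ is \textbf{irreducibly admissible}. By \cite{Fu10}, this means that the dual action $\eta\mapsto h^T\eta$ has an open orbit $\OO$ of full measure, with compact stabilizers $H_\xi$. The orbit is invariant under nonzero scalars, and the orbit maps $H\to\OO$ are proper submersions; see \cite[Section 2]{FeFuVo}.

For $\psi\in\SSS$ put $\pi(y,h)\psi=|\det h|^{-1/2}\psi(h^{-1}(\cdot-y))$. The \textbf{wavelet transform} of $u\in\SSS'$ is $W_\psi u(y,h)=u\big(\overline{\pi(y,h)\psi}\big)$. It satisfies
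\begin{equation}\label{eq:FT}
\FF[W_\psi u(\cdot,h)]=|\det h|^{1/2}\,\overline{\widehat\psi(h^T\cdot)}\,\widehat u,\qquad
W_\psi e_\eta(y,h)=|\det h|^{1/2}\,\overline{\widehat\psi(h^T\eta)}\,e_\eta(y).
\end{equation}
The integral $\int_HF(h^T\eta)\dd h$ does not depend on $\eta\in\OO$, by left invariance. The wavelet $\psi$ is \textbf{admissible} if this integral is finite for $F=|\widehat\psi|^2$.

We fix $x\in\RR^d$ and $\xi\in\OO\cap S^{d-1}$. From now on $U$ denotes a bounded open neighborhood of $x$, $W\subset\OO\cap S^{d-1}$ an open neighborhood of $\xi$, and $V$ a nonempty open set with compact closure in $\OO$. For $v\in\OO$ let
\[
K(W,v,R)=\{h\in H:h^{-T}v\in C(W,R)\}.
\]
The outer and inner sets of \cite{FeFuVo,FG} are
\[
K_o=K_o(W,V,R)=\bigcup_{v\in V}K(W,v,R),\qquad K_i=K_i(W,V,R)=\bigcap_{v\in V}K(W,v,R).
\]
These sets decrease as $W$ shrinks and $R$ grows, so in all our criteria we may take $W$ small and $R$ large.

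Following \cite{FeFuVo}, we call $H$ \textbf{microlocally admissible} if for some $V,W,R$ and $\alpha_1,\alpha_2>0$,
\[
\|h^{-1}\|\lesssim\|h\|^{-\alpha_1}\ \text{ on }K_o,\qquad \int_{K_o}\|h\|^{\alpha_2}\dd h<\infty.
\]
It has the \textbf{$V$-cone approximation property} if every $K_i(W,V,R)$ contains some $K_o(W',V,R')$.

\subsection{The scaling generator}

Let $\mathfrak h$ be the Lie algebra of $H$. The map $\mathfrak h\to\RR^d$, $X\mapsto X^T\xi$, is onto, and its kernel is the Lie algebra of $H_\xi$. So there is $Y\in\mathfrak h$ with $Y^T\xi=\xi$. After averaging its conjugates over $H_\xi$, we may assume that $Y$ commutes with $H_\xi$.

\begin{defn}
We call $Y$ the \textbf{scaling generator} at $\xi$, and write $a^Y=\exp((\log a)Y)$ for $a>0$. We put $\tau=\tr Y$, and we let $\lmin$ and $\lmax$ be the smallest and largest real part of an eigenvalue of $Y^T$ on $\RR^d/\RR\xi$. If $\lmin>0$, then $\tau>1$, and we define the \textbf{scale} of $h\in H$ as $\varrho(h)=|\det h|^{1/\tau}$.
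\end{defn}

Two choices of $Y$ differ by a matrix that commutes with both and has purely imaginary eigenvalues. Changing $\xi$ conjugates $Y$. So $\tau,\lmin,\lmax$ depend only on $H$.

\begin{lem}\label{lem:factor}
\begin{enumerate}
\item[(a)] Let $Q$ be a neighborhood of the identity in $H$. If $W$ is small enough, then for $v\in V$ every $h\in K(W,v,R)$ can be written as
\[
h=g\,a^Yq,\qquad g\in Q,\quad a=|h^{-T}v|^{-1}<1/R,\quad q^T\xi=v.
\]
In particular, $q$ stays in a compact set depending only on $V$.
\item[(b)] Given $W$ and $R$, we have $ga^Yq\in K(W,q^T\xi,R)$ for all $q\in H$, all $g$ near the identity and all small $a$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\{g^{-T}\xi:g\in Q\}$ is a neighborhood of $\xi$; let $W$ be contained in it. Then $h^{-T}v=a^{-1}g^{-T}\xi$ with $g\in Q$, and $q=a^{-Y}g^{-1}h$ satisfies $q^T\xi=a^{-1}h^Tg^{-T}\xi=v$. The last claim in (a) follows from properness. Part (b) follows from $(ga^Yq)^{-T}q^T\xi=a^{-1}g^{-T}\xi$.
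\end{proof}

\begin{lem}\label{lem:micro}
$H$ is microlocally admissible if and only if $\lmin>0$. In this case there are $\delta,M_0>0$ such that, for every $V$, small $W$ and large $R$,
\begin{gather}
\varrho(h)\asymp|h^{-T}v|^{-1}\qquad(v\in V,\ h\in K(W,v,R)),\label{eq:scale}\\
\|h\|\lesssim\varrho(h)^\delta,\qquad\|h^{-1}\|\lesssim\varrho(h)^{-M_0}\qquad(h\in K_o),\label{eq:norms}
\end{gather}
and $\int_{K_o}\varrho(h)^M\dd h<\infty$ for all large $M$.
\end{lem}

\begin{proof}
If $H$ is microlocally admissible, take $h=a^Yq$ with $q^T\xi\in V$. This gives $a^{-1}\le\|a^{-Y}\|\lesssim\|a^Y\|^{-\alpha_1}$ for small $a$. Hence $a^Y\to0$ as $a\to0$, which means $\lmin>0$.

Conversely, let $\lmin>0$. Lemma \ref{lem:factor}(a) gives $|\det h|\asymp a^\tau$ and $\|h^{\pm1}\|\asymp\|a^{\pm Y}\|$, hence \eqref{eq:scale} and \eqref{eq:norms}. Next,
\[
\int_HF(h^{-T}\xi)\frac{\dd h}{|\det h|}=c\int_\OO F(\eta)\dd\eta,
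\]
because both sides are relatively invariant Radon measures on the homogeneous space $\OO$ with the same multiplier. For large $M$, \eqref{eq:norms} gives $\varrho(h)^M|\det h|\lesssim\jb{h^{-T}\xi}^{-d-1}$ on $K_o$, so $\varrho^M$ is integrable there. Together with \eqref{eq:norms}, this gives microlocal admissibility.
\end{proof}

When $\lmin>0$, we always take $W$ and $R$ as in this lemma, and such that $\|h\|\le1$ and $\varrho(h)\le1$ on $K_o$. We consider the following conditions on $u$. Each of them requires that \emph{there exist} $U,W,R$ for which the displayed quantity is finite:
\begin{align*}
\DD_p(M):&\qquad\sup_{h\in K_o}\varrho(h)^{-M}\|W_\psi u(\cdot,h)\|_{L^p(U)},\\
\SQ(s):&\qquad\Big(\int_{K_o}\int_U|W_\psi u(y,h)|^2\,\varrho(h)^{-2s}\,\frac{\dd y\dd h}{|\det h|}\Big)^{1/2},\\
\PP(w):&\qquad\sup_{h\in K_o}\,\sup_{y\in U}\,|W_\psi u(y,h)|/w(h).
\end{align*}
Here $1\le p\le\infty$, $M,s\in\RR$, and $w:H\to(0,\infty)$ is any function. The last condition makes sense for all $H$. We put $\tau_p=\tau\max\{0,\frac12-\frac1p\}$, so that $\tau_2=0$ and $\tau_\infty=\tau/2$.

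\begin{lem}\label{lem:local}
Let $\lmin>0$, and let $\chi\in C_c^\infty$ equal one near $x$. Then $u$ satisfies $\DD_p(M)$ or $\SQ(s)$ if and only if $\chi u$ does. The same holds with $K_i$ in place of $K_o$.
\end{lem}

\begin{proof}
As in \cite[Lemma 3.4]{FeFuVo}, let $y$ be near $x$ and $z\in\supp(1-\chi)$. Then $|h^{-1}(z-y)|\gtrsim\jb z/\|h\|$. By \eqref{eq:norms}, each Schwartz seminorm of $(1-\chi)\overline{\pi(y,h)\psi}$ is $O(\varrho(h)^L)$ on $K_o$, for every $L$. The same is then true of $W_\psi(u-\chi u)(y,h)$, and Lemma \ref{lem:micro} finishes the proof.
\end{proof}

\begin{lem}\label{lem:baire}
Let $X$ be a Banach space mapped linearly and continuously into $\SSS'$. Suppose that one of the three conditions holds for all $u\in X$. Then for some fixed $U,W,R$, the corresponding quantity is $\lesssim\|u\|_X$.
\end{lem}

\begin{proof}
Countably many triples $(U,W,R)$ suffice. Each defines a lower semicontinuous seminorm $X\to[0,\infty]$, by Fatou's lemma. By Baire's theorem, one of them is bounded on a ball.
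\end{proof}

\section{Criteria for regular directed points: Arbitrary wavelets}\label{sect:arbitrary}

Up to normalization, $W_\psi u(\cdot,h)$ arises from $u$ by the Fourier multiplier $\overline{\widehat\psi(h^T\cdot)}$. For small $h$ this multiplier varies slowly, so the classical parametrix construction inverts it locally wherever it does not vanish. This is why no assumption on $\psi$ is needed. For the wave packet transform, the fact that arbitrary Schwartz windows can be used is due to Kato, Kobayashi and Ito \cite{KKI}.

\begin{lem}\label{lem:parametrix}
Let $u\in\SSS'$, $\psi\in\SSS$, $\varphi\in C_c^\infty$, let $B\subset\RR^d$ be compact, and put $F_h=|\det h|^{-1/2}W_\psi u(\cdot,h)$. There is $M$ such that for every integer $L\ge1$,
\begin{equation}\label{eq:par1}
|\widehat{\varphi F_h}(\eta)|\lesssim\sum_{|\alpha|<L}\big|\FF[(\partial^\alpha\varphi)u](\eta)\big|+\|h\|^L\jb\eta^M
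\end{equation}
whenever $\|h\|\le1$ and $h^T\eta\in B$. If $\widehat\psi$ has no zero on $B$, then also
\begin{equation}\label{eq:par2}
|\widehat{\varphi u}(\eta)|\lesssim\sum_{|\alpha|<L}\big|\FF[(\partial^\alpha\varphi)F_h](\eta)\big|+\|h\|^L\jb\eta^M.
\end{equation}
\end{lem}

\begin{proof}
For $f\in\SSS$ put $Tf=(\widehat u*f)(\eta)$. There are $M$ and a Schwartz seminorm $|\cdot|_*$, depending only on $u$, with $|Tf|\le\jb\eta^M|f|_*$. Let $v=h^T\eta$ and $m(z)=\overline{\widehat\psi(v-z)}$. By \eqref{eq:FT}, for every $\phi\in C_c^\infty$,
\[
\widehat{\phi u}(\eta)=T\widehat\phi,\qquad\widehat{\phi F_h}(\eta)=T\big[\widehat\phi\cdot m(h^T\cdot)\big].
\]
For \eqref{eq:par1}, write $m=P+\mathcal R$, where $P$ is the Taylor polynomial of $m$ at $0$ of degree less than $L$. For \eqref{eq:par2}, write $1=Pm+\mathcal R$, where $P$ is the corresponding Taylor polynomial of $1/m$. In both cases the coefficients of $P$ are bounded uniformly in $v\in B$. Hence $\widehat\varphi\cdot P(h^T\cdot)$ is a combination of the functions $\widehat{\partial^\alpha\varphi}$, $|\alpha|<L$, with bounded coefficients.

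In both cases $\mathcal R$ vanishes to order $L$ at $0$, and its derivatives of order at least $L$ are bounded uniformly in $v$. So $|\partial^\beta\mathcal R(z)|\lesssim|z|^{\max\{0,L-|\beta|\}}$, and therefore $|\partial_\theta^\beta[\mathcal R(h^T\theta)]|\lesssim\|h\|^L\jb\theta^L$ for all $\beta$. Thus $|\widehat\varphi\cdot\mathcal R(h^T\cdot)|_*\lesssim\|h\|^L$. Now evaluate the two decompositions at $h^T\theta$, multiply by $\widehat\varphi(\theta)$, and apply $T$.
\end{proof}

We obtain a characterization without a gap. It distinguishes $\xi$ from $-\xi$ even when $\psi$ is real-valued and compactly supported.

\begin{thm}\label{thm:exact}
Let $H$ be microlocally admissible, $\psi\in\SSS$, and $v\in\OO$ with $\widehat\psi(v)\ne0$. For $u\in\SSS'$ and $N\in\RR$, the following are equivalent.
\begin{enumerate}
\item[(a)] $(x,\xi)$ is $N$-regular for $u$.
\item[(b)] There are $U,W,R$ such that for every $\varphi\in C_c^\infty(U)$,
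\[
\Big|\int\varphi(y)\,W_\psi u(y,h)\,e^{-2\pi i y\cdot h^{-T}v}\dd y\Big|\le C_\varphi\,\varrho(h)^{N+\tau/2}\qquad(h\in K(W,v,R)).
\]
\end{enumerate}
\end{thm}

\begin{proof}
As $h$ runs through $K(W,v,R)$, the point $\eta=h^{-T}v$ runs through $C(W,R)$. By \eqref{eq:scale}, the estimate in (b) says that $|\widehat{\varphi F_h}(\eta)|\lesssim\jb\eta^{-N}$. Apply Lemma \ref{lem:parametrix} with $B=\{v\}$. By \eqref{eq:norms}, its error term is $O(\jb\eta^{-N})$ if $L$ is large. Now (a) implies (b) by \eqref{eq:par1} and Lemma \ref{lem:cutoff}. Conversely, (b) implies (a) by \eqref{eq:par2}, applied to some $\varphi\in C_c^\infty(U)$ that equals one near $x$.
\end{proof}

The next theorem uses only the moduli of the coefficients. It sharpens \cite[Theorem 3.4]{FG}, under the same assumption on $H$.

\begin{thm}\label{thm:general}
Let $H$ be microlocally admissible, and let $\psi\in\SSS$ be such that $\widehat\psi$ does not vanish identically on $V$. Let $u\in\SSS'$, $N,s\in\RR$ and $1\le p\le\infty$.
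\begin{enumerate}
\item[(a)] If $\DD_p(N+\tau/2)$ holds, then $(x,\xi)$ is $N$-regular.
\item[(b)] If $\SQ(s)$ holds, then $(x,\xi)$ is $\HH^s$-regular.
\item[(c)] Let $\supp\widehat\psi\subset V$. If $(x,\xi)$ is $N$-regular, then $\DD_p(N-\tau_p)$ holds with $K_i$ in place of $K_o$. If $(x,\xi)$ is $\HH^s$-regular, then $\SQ(s)$ holds with $K_i$ in place of $K_o$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Theorem \ref{thm:exact} and H\"older's inequality.

For (b), choose a ball $V_0\subset V$ on whose closure $\widehat\psi$ has no zero, and $\varphi\in C_c^\infty(U)$ equal to one near $x$. Let $\Omega_h=h^{-T}V_0\cap C(W,R)$. This set is empty unless $h\in K_o$, and $|\eta|\asymp\varrho(h)^{-1}$ on it by \eqref{eq:scale}. By \eqref{eq:par2} with large $L$ and Plancherel's theorem, for any prescribed $M$,
\[
\int_{\Omega_h}|\widehat{\varphi u}(\eta)|^2\jb\eta^{2s}\dd\eta\lesssim\frac{\varrho(h)^{-2s}}{|\det h|}\|W_\psi u(\cdot,h)\|_{L^2(U)}^2+\varrho(h)^M.
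\]
Integrate over $h\in K_o$. The right-hand side has a finite integral, by $\SQ(s)$ and Lemma \ref{lem:micro}. The left-hand side gives $c\int_{C(W,R)}|\widehat{\varphi u}|^2\jb\eta^{2s}\dd\eta$, where $c=\mu_H\{h:h^T\eta\in V_0\}>0$ does not depend on $\eta$.

For (c), Lemma \ref{lem:local} allows us to replace $u$ by $\chi u$. So we may assume that $\widehat u$ is a function satisfying the defining estimate on $C(W)$. Let $p\ge2$, with conjugate exponent $p'$. The inequality of Hausdorff and Young, \eqref{eq:FT}, and the substitution $v=h^T\eta$ give
\begin{equation}\label{eq:HY}
\|W_\psi u(\cdot,h)\|_{L^p}\le\varrho(h)^{-\tau_p}\Big(\int|\widehat u(h^{-T}v)\widehat\psi(v)|^{p'}\dd v\Big)^{1/p'}.
\end{equation}
For $h\in K_i$ and $v\in V$ we have $|\widehat u(h^{-T}v)|\lesssim\varrho(h)^N$, by \eqref{eq:scale}. This proves the first claim for $p\ge2$, and H\"older's inequality on $U$ gives it for $p<2$.

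For every measurable $K\subset H$, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int_K\int_{\RR^d}|W_\psi u|^2\varrho^{-2s}\frac{\dd y\dd h}{|\det h|}=\int|\widehat u|^2m_K\dd\eta,\qquad m_K(\eta)=\int_K|\widehat\psi(h^T\eta)|^2\varrho(h)^{-2s}\dd h.
\end{equation}
For $K=K_i$, the function $m_K$ vanishes outside $C(W,R)$, and it is $\lesssim\jb\eta^{2s}$ by \eqref{eq:scale}. This proves the second claim.
\end{proof}

\begin{remark}
On $K_o$ we have $\|h\|^{\alpha_1}\lesssim\|h^{-1}\|^{-1}\lesssim\varrho(h)\lesssim\|h\|$ and $\varrho(h)^\tau=|\det h|\gtrsim\|h\|^{\alpha_1d}$. For $N\ge0$ it follows that
\[
\varrho(h)^{N-\tau/2}\lesssim\|h\|^{N-\alpha_1d/2},\qquad\varrho(h)^{N+\tau/2}\gtrsim\|h\|^{\alpha_1(N+d/2)}.
\]
So the case $p=\infty$ implies the statements with the exponents \eqref{eq:old}.
\end{remark}

\section{The dilation groups that resolve the wavefront set}\label{sect:groups}

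Part (c) of Theorem \ref{thm:general} says nothing when $K_i$ is empty. We now determine when it can be upgraded to $K_o$.

\begin{defn}
We call $H$ \textbf{resolving} if $0<\lmin\le\lmax<1$.
\end{defn}

Suppose first only that $\lmin>0$. Matrices in the Lie algebra of the compact group $H_\xi$ have trace zero. So $\ell(X^T\xi)=\tr X/\tau$, $X\in\mathfrak h$, defines a linear form on $\RR^d$ with $\ell(\xi)=1$. From $Y^TX^T\xi=X^T\xi-[Y,X]^T\xi$ we get $\ell\circ Y^T=\ell$. Hence $E=\ker\ell$ is a $Y^T$-invariant complement of $\RR\xi$.

We write $\eta=(\eta_1,\eta')$ for $\eta=\eta_1\xi+\eta'$ with $\eta'\in E$. With $\Lambda=Y^T|_E$ we have $a^{Y^T}\eta=(a\eta_1,a^\Lambda\eta')$. Let $\nu+1$ be the size of the largest Jordan block of $\Lambda$ at an eigenvalue with real part $\lmax$. Then
\begin{equation}\label{eq:kappa}
\kappa(a):=\|a^{-\Lambda}\|\asymp a^{-\lmax}(1+|\log a|)^\nu,\qquad\kappa(a)\ge a^{-\lmax}\qquad(0<a\le1).
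\end{equation}
Finally, $\Gamma_\epsilon=\{\eta:|\eta'|<\epsilon|\eta_1|\}$ denotes a double cone around $\pm\xi$.

Resolving groups share the main features of shearlet groups.

\begin{lem}\label{lem:structure}
Let $H$ be resolving.
\begin{enumerate}
\item[(a)] $\OO=\RR^d\setminus E$, and $|(h^T\eta)_1|=\varrho(h)|\eta_1|$ for all $h\in H$ and $\eta\in\RR^d$. In particular, $h^T$ preserves or swaps the two half-spaces of $\OO$. For $h\in K_o$ and $v\in\RR^d$,
\begin{equation}\label{eq:twosided}
|v_1|/\varrho(h)\lesssim|h^{-T}v|\lesssim|v|/\varrho(h).
\end{equation}
\item[(b)] For $\eta\in\OO$ and $F\ge0$, we have $\int_HF(h^T\eta)\dd h=c\int F(v)|v_1|^{-d}\dd v$. Moreover $\mu_H(Ag)=\varrho(g)^{\tau-d}\mu_H(A)$ for $g\in H$ and Borel sets $A\subset H$.
\item[(c)] If $V$ and $V'$ lie in the same half-space, then every $K_i(W,V,R)$ contains some $K_o(W',V',R')$.
\end{enumerate}
\end{lem}

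\begin{proof}
(a) The maps $T_a=a\cdot a^{-Y^T}$ preserve $\OO$. Since $a\kappa(a)\to0$, we have $T_a\eta\to\eta_1\xi$ as $a\to0$, locally uniformly in $\eta$. As $\OO$ is open, it contains every $\eta$ with $\eta_1\ne0$.

Let $\vartheta:H\to(0,\infty)$ be a continuous homomorphism, with $\vartheta(a^Y)=a^\beta$. It is trivial on $H_\xi$, so $f(h^T\xi)=\vartheta(h)$ defines a positive continuous function on $\OO$. This function satisfies $f(h^T\eta)=\vartheta(h)f(\eta)$. Since $th^T\xi=(t^Yh)^T\xi$, it also satisfies $f(t\eta)=t^\beta f(\eta)$ for $t>0$. Hence $f\circ T_a=f$. Moreover $f(-\xi)=1$, because $h^T\xi=-\xi$ implies $h^2\in H_\xi$. Letting $a\to0$, we obtain $f(\eta)=|\eta_1|^\beta$ whenever $\eta_1\ne0$.

For $\vartheta=\varrho$ we have $\beta=1$. Positivity and continuity of $f$ then force $\OO\cap E=\emptyset$, and the formula for $(h^T\eta)_1$ follows. It gives the lower bound in \eqref{eq:twosided}. The upper bound follows from Lemma \ref{lem:factor}(a) and $\|a^{-Y}\|\asymp a^{-1}$.

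(b) We have just seen that every $\vartheta$ is a power of $\varrho$. This applies to the modular function of $H$. So the left-hand side is a relatively invariant Radon measure on $\OO$ whose multiplier is a power of $\varrho$. By (a), the measures $|v_1|^\gamma\dd v$ realize all such multipliers, so the left-hand side is a multiple of one of them. Since it does not depend on $\eta$, it is invariant under scalar dilations, and so $\gamma=-d$. To identify the modular function, take $A=\{h:h^T\xi\in V\}$, for which $Ag=\{h:h^T\xi\in g^TV\}$.

(c) Write $h\in K_o(W',V',R')$ as $ga^Yq$ with $q^T\xi\in V'$. By (a), $q^{-T}V$ lies in a fixed compact set $B\subset\{\eta_1>0\}$. Thus $h^{-T}V\subset a^{-1}g^{-T}T_aB$. This set is contained in $C(W,R)$ if $g$ is near the identity and $a$ is small.
\end{proof}

Condition (d) of the next theorem is deliberately weak. It only asks for some decay estimate that is necessary for regularity and is not automatic.

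\begin{thm}\label{thm:groups}
For an irreducibly admissible group $H$, the following are equivalent.
\begin{enumerate}
\item[(a)] $H$ is resolving.
\item[(b)] $H$ is microlocally admissible and has the $V$-cone approximation property for some $V$.
\item[(c)] $H$ is microlocally admissible, and for some $V$ all sets $K_i(W,V,R)$ are nonempty.
\item[(d)] There are $\psi\in\SSS$, $V$ and $w:H\to(0,\infty)$ such that $\PP(w)$ holds for every $u\in L^2$ for which $(x,\xi)$ and $(x,-\xi)$ are regular, but not for every $u\in L^2$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{lem:micro} and \ref{lem:structure}(c) show that (a) implies (b). Since $K_o$ is never empty, (b) implies (c).

Assume (c), so that $\lmin>0$. Fix $v\in V$ and $\epsilon>0$. For small $W$, take $h\in K_i(W,V,1)$ and write $h=ga^Yq$, with $q^T\xi=v$ and with $g$ so near the identity that $g^TC(W)\subset\Gamma_\epsilon$. The set $q^{-T}V$ contains a ball around $\xi$ whose radius $c$ does not depend on $h$ or $\epsilon$. The map $a^{-Y^T}$ sends this ball into $\Gamma_\epsilon$, so $a\kappa(a)\le\epsilon/c$. For $\epsilon<c$, \eqref{eq:kappa} gives $\lmax<1$. Thus (c) implies (a).

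Assume (a). Choose $V$ in a half-space, $\psi\ne0$ with $\supp\widehat\psi\subset V$, and $w=\varrho^{1+\tau/2}$. By Theorem \ref{thm:general}(c) and Lemma \ref{lem:structure}(c), $\PP(w)$ holds whenever $(x,\xi)$ is regular. By Theorem \ref{thm:general}(a) and Example \ref{ex:lac}, it fails for some $u\in L^2$. So (d) holds.

Finally, assume that (d) holds and (a) fails. Clearly $\psi\ne0$, and we normalize $\|\psi\|_2=1$. The weight $w$ is not bounded below on any $K_o(W,V,R)$, since otherwise $\PP(w)$ would hold on all of $L^2$ by the Cauchy--Schwarz inequality. So there is a sequence $h_k$ that eventually lies in each $K_o(W,V,R)$ and satisfies $w(h_k)\to0$. By Lemma \ref{lem:factor}, $h_k=g_ka_k^Yq_k$, where $g_k$ tends to the identity, $a_k\to0$, and $q_k$ stays in a compact set.

We will find a closed subspace $X\subset L^2$ such that $(x,\pm\xi)$ are regular for all its elements, and such that the projection of $\pi(x,h_k)\psi$ onto $X$ has norm at least $1/2$ for large $k$. The uniform boundedness principle then gives $u\in X$ for which $W_\psi u(x,h_k)/w(h_k)$ is unbounded. This contradicts (d).

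If $\lmin\le0$, then $\|a_k^Y\|\ge1$, so $\|h_k\|\ge c>0$. Hence $\{z:|h_kz|<\epsilon\}$ lies in a slab of width $2\epsilon/c$. The integral of $|\pi(x,h_k)\psi|^2$ over the ball $B_\epsilon(x)$ is therefore $O(\epsilon)$, uniformly in $k$. Take $X=\{u:u=0\text{ on }B_\epsilon(x)\}$ with small $\epsilon$.

If $\lmin>0$ and $\lmax\ge1$, then $a_k\kappa(a_k)\ge1$. So there are unit vectors $\omega_k\in E$ with $a_k|a_k^{-\Lambda}z'|\ge|z'\cdot\omega_k|$ for all $z'\in E$. For large $k$,
\[
h_k^T\Gamma_\epsilon\subset q_k^Ta_k^{Y^T}\Gamma_{2\epsilon}\subset q_k^T\{z:|z'\cdot\omega_k|<2\epsilon|z_1|\}.
\]
The integral of $|\FF[\pi(x,h_k)\psi]|^2$ over $\Gamma_\epsilon$ equals that of $|\widehat\psi|^2$ over $h_k^T\Gamma_\epsilon$. It is therefore $O(\epsilon)$, uniformly for large $k$. Take $X=\{u:\widehat u=0\text{ on }\Gamma_\epsilon\}$ with small $\epsilon$.
\end{proof}

\begin{remark}\label{rem:overlap}
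The theorem answers the question in \cite[Remark 5.7]{FG}. The overlap control condition of \cite[Definition 5.1]{FG} bounds the integral of a fixed positive function over $H_0\setminus h^{-1}K_i(W'',V,R'')$ by $C\|h\|^L$. Here $H_0$ is an open subgroup, $W''$ is any small neighborhood, $R''$ is any large number, and $h$ ranges over some $K_o$. If $H$ is microlocally admissible, then $\inf_{K_o}\|h\|=0$, so $K_i(W'',V,R'')$ cannot be empty. Thus all groups covered by \cite[Theorem 5.8]{FG} are resolving and have the cone approximation property.
\end{remark}

\section{Criteria for regular directed points: Finitely many vanishing moments}\label{sect:moments}

In this section $H$ is resolving, $\psi\in\SSS$, and $\widehat\psi$ does not vanish identically on $V$. The \textbf{number of vanishing moments} of $\psi$ is the largest $r\in\{0,1,\dots,\infty\}$ such that all derivatives of $\widehat\psi$ of order less than $r$ vanish on $E=\OO^c$. By Taylor's formula,
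\begin{equation}\label{eq:moments}
|\widehat\psi(v)|\lesssim|v_1|^r\jb v^{-M}\qquad\text{for every }M.
\end{equation}
If $r=\infty$, we replace it by an arbitrarily large integer in upper bounds. If $r<\infty$, then $\partial_1^r\widehat\psi(0,\cdot)\not\equiv0$. By Lemma \ref{lem:structure}(b), $\psi$ is admissible if and only if $r>(d-1)/2$.

The directions that the coefficients on $K_o$ can see are
\[
\Sigma=\begin{cases}\{\xi\}&\text{if $V\cup\{\widehat\psi\ne0\}$ lies in one half-space of }\OO,\\ \{\xi,-\xi\}&\text{otherwise.}\end{cases}
\]
For compactly supported $\psi$, analyticity of $\widehat\psi$ gives $r<\infty$ and $\Sigma=\{\pm\xi\}$. Every finite $r$ occurs: differentiate a bump function $r$ times in the direction normal to $E$.

For real numbers $t_0<t$ put
\[
\Theta(t,t_0)=\frac{t-\lmax t_0}{1-\lmax}>t.
\]
We write $\sigma\succeq\Theta(t,t_0)$ if either $\sigma>\Theta(t,t_0)$, or $\sigma=\Theta(t,t_0)$ and $\nu=0$. By \eqref{eq:kappa}, for finite $\sigma$ this is equivalent to
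\begin{equation}\label{eq:threshold}
a^{\sigma-t}\kappa(a)^{\sigma-t_0}\lesssim1\qquad(0<a\le1).
\end{equation}
If it fails, then the left-hand side tends to infinity as $a\to0$.

The first lemma provides the upper bounds.

\begin{lem}\label{lem:upper}
\begin{enumerate}
\item[(a)] Let $\epsilon>0$. For small $W$ and large $R$, we have $\jb\eta\lesssim\kappa(\varrho(h))\jb{h^T\eta}$ for all $h\in K_o$ and $\eta\notin\Gamma_\epsilon$.
\item[(b)] If $\Sigma=\{\xi\}$ and $W\subset\{\eta_1>0\}$, then $\widehat\psi(h^T\eta)=0$ for $h\in K_o$ and $\eta_1\le0$.
\item[(c)] For $\beta>0$, $\gamma\ge0$ and $M>\beta\gamma+d$,
\[
\int_{|v_1|\le t\jb v^\gamma}|v_1|^{\beta-1}\jb v^{-M}\dd v\lesssim t^\beta\qquad(t>0).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (a), write $h=ga^Yq$ with $g$ so near the identity that $\zeta=g^T\eta\notin\Gamma_{\epsilon/2}$. Then $|\eta|\lesssim|\zeta'|\le\kappa(a)|a^\Lambda\zeta'|\lesssim\kappa(a)|h^T\eta|$, and $\kappa(a)\asymp\kappa(\varrho(h))\ge1$. In (b), $h^T$ maps $\{\eta_1>0\}$ onto the half-space that contains $V$. In (c), the shell $2^n\le\jb v<2^{n+1}$ contributes $O\big((t2^{n\gamma})^\beta2^{n(d-1-M)}\big)$.
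\end{proof}

The second lemma locates the frequencies, away from $\pm\xi$, that the wavelets see most strongly.

\begin{lem}\label{lem:lower}
Let $r<\infty$. There are a sequence $a_k\to0$, a closed ball $B\subset\OO$ and $\epsilon>0$ with the following properties, where $\kappa_k=\kappa(a_k)$ and $A_kz=(\kappa_kz_1,a_k^{-\Lambda}z')$.
\begin{enumerate}
\item[(a)] $A_kB\cap\Gamma_{2\epsilon}=\emptyset$, and $|\eta|\asymp\kappa_k$ on $A_kB$. Moreover $|\det A_k|=\kappa_ka_k^{1-\tau}$ and $\|A_k^{-1}\|\to0$.
\item[(b)] The functions $\Psi_k(z)=(a_k\kappa_k)^{-r}\widehat\psi(a_k^{Y^T}A_kz)$ converge uniformly on $B$ to a function $\Psi$ without zeros.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $a_k\to0$ such that $a_k^{-\Lambda}/\kappa_k$ converges, say to $\Pi\ne0$. Choose $z_0'\in E$ with $\Pi z_0'\ne0$ and $\partial_1^r\widehat\psi(0,z_0')\ne0$, and let $B$ be a small ball around $(1,z_0')$. Since $A_kz/\kappa_k\to(z_1,\Pi z')$, part (a) holds after discarding finitely many $k$. We have $a_k^{Y^T}A_kz=(a_k\kappa_kz_1,z')$ and $a_k\kappa_k\to0$. So (b) holds with $\Psi(z)=z_1^r\,\partial_1^r\widehat\psi(0,z')/r!$.
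\end{proof}

In lower bounds we may assume that $\xi\in V$. Indeed, replacing $(\psi,V)$ by $(\pi(0,q)\psi,q^{-T}V)$ with $q^T\xi\in V$ translates $W_\psi u$ and $K_o$ on the right by the same element of $H$. This changes neither $r$ nor the conditions $\DD_p(M)$ and $\SQ(s)$.

We can now prove the sharp form of \cite[Theorem 5.8]{FG}. The pointwise estimates considered there correspond to $p=\infty$.

\begin{thm}\label{thm:N}
Let $H$ be resolving, $N_0<N$ and $2\le p\le\infty$.
\begin{enumerate}
\item[(a)] If $u\in\SSS'$ satisfies $\DD_p(N+\tau/2)$, then $(x,\omega)$ is $N$-regular for all $\omega\in\Sigma$.
\item[(b)] Suppose that
\begin{equation}\label{eq:rN}
r+1-\tfrac1p\succeq\Theta(N,N_0).
\end{equation}
If $u$ is $N_0$-regular at $x$, and $(x,\omega)$ is $N$-regular for all $\omega\in\Sigma$, then $\DD_p(N-\tau_p)$ holds.
\item[(c)] If \eqref{eq:rN} fails, then $\DD_p(N-\tau_p)$ fails for some $u$ that is $N_0$-regular at $x$ and for which $(x,\pm\xi)$ are regular.
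\end{enumerate}
\end{thm}

\begin{proof}
(a) For $\omega=\xi$ this is Theorem \ref{thm:general}(a). If $-\xi\in\Sigma$, there are balls $V''\subset V$ and $V'\subset\{\widehat\psi\ne0\}$, with closures in opposite half-spaces. By Lemma \ref{lem:structure}(c), for suitable $W'$ and $R'$,
\begin{equation}\label{eq:opposite}
K_o(-W',V',R')=K_o(W',-V',R')\subset K_i(W,V'',R)\subset K_o(W,V,R).
\end{equation}
So Theorem \ref{thm:general}(a) also applies at $-\xi$.

(b) Put $\sigma=r+1/p'$, so that $\sigma>N$ and $\sigma>0$. By Lemmas \ref{lem:cutoff} and \ref{lem:local}, we may assume that $|\widehat u(\eta)|\lesssim\jb\eta^{-N_0}$ everywhere. We may also assume that $|\widehat u(\eta)|\lesssim\jb\eta^{-N}$ on those halves of some $\Gamma_\epsilon$ that meet $\Sigma$. By Lemma \ref{lem:upper}(b), a half that does not meet $\Sigma$ makes no contribution.

Let $h\in K_o$, and abbreviate $\varrho=\varrho(h)$, $\kappa=\kappa(\varrho)$ and $\eta=h^{-T}v$. We have to show that the integral in \eqref{eq:HY} is $\lesssim\varrho^{Np'}$.

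First consider those $v$ for which $\eta\in\Gamma_\epsilon$. By \eqref{eq:twosided}, $\jb\eta^{-N}\lesssim\varrho^N|v_1|^{-N}$ if $N\ge0$, and $\jb\eta^{-N}\lesssim\varrho^N\jb v^{-N}$ if $N<0$. Since $p'(r-N)>-1$, \eqref{eq:moments} gives the desired bound.

For the remaining $v$, Lemma \ref{lem:upper}(a) gives $\jb\eta\lesssim\kappa\jb v$, hence $|v_1|=\varrho|\eta_1|\lesssim\varrho\kappa\jb v$. If $N_0\ge0$, we use $\jb\eta^{-N_0}\lesssim\varrho^{N_0}|v_1|^{-N_0}$ and Lemma \ref{lem:upper}(c) with $\beta=p'(\sigma-N_0)$. If $N_0<0$, we use $\jb\eta^{-N_0}\lesssim(\kappa\jb v)^{-N_0}$ and $\beta=p'\sigma$. In both cases the contribution is $\lesssim(\varrho^\sigma\kappa^{\sigma-N_0})^{p'}$. By \eqref{eq:threshold}, this is $\lesssim\varrho^{Np'}$.

(c) Here $r<\infty$. Assume $\xi\in V$, and use the notation of Lemma \ref{lem:lower}. Let $X$ be the Banach space of all $u$ with $\jb\cdot^{N_0}\widehat u\in L^\infty$ and $\widehat u=0$ on $\Gamma_\epsilon$. By Lemma \ref{lem:cutoff}, its elements have the required regularity. Fix a nonzero $\phi\in C_c^\infty$ supported in $B$, and define a bounded sequence in $X$ by
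\[
\widehat{u_k}(\eta)=\kappa_k^{-N_0}e^{-2\pi i x\cdot\eta}\phi(A_k^{-1}\eta).
\]
By \eqref{eq:FT},
\[
W_\psi u_k(y,a_k^Y)=a_k^{\tau/2}\kappa_k^{-N_0}(a_k\kappa_k)^r\,|\det A_k|\;\FF^{-1}\big[\phi\overline{\Psi_k}\big]\big(A_k^T(y-x)\big).
\]
The functions $\FF^{-1}[\phi\overline{\Psi_k}]$ converge uniformly to a nonzero continuous function. For every $U$, the sets $A_k^T(U-x)$ eventually contain any given ball. Hence, for large $k$,
\[
\|W_\psi u_k(\cdot,a_k^Y)\|_{L^p(U)}\gtrsim a_k^{\tau/2}\kappa_k^{-N_0}(a_k\kappa_k)^r|\det A_k|^{1/p'}=a_k^{N-\tau_p}\cdot a_k^{\sigma-N}\kappa_k^{\sigma-N_0}.
\]
The last factor tends to infinity, and $a_k^Y$ eventually lies in every $K_o$. By Lemma \ref{lem:baire}, $\DD_p(N-\tau_p)$ fails for some $u\in X$.
\end{proof}

\begin{remark}\label{rem:order}
Let $N_0=-n$ with an integer $n\ge0$. Then $u_k=\partial^ng_k$, where $\partial$ is the derivative normal to $E$, the $g_k$ are bounded in $L^1$, and $\widehat{g_k}=0$ on $\Gamma_\epsilon$. So the proof of (c) also works in the space of such derivatives, and the threshold is sharp among distributions of order $n$. In particular, the dependence of $r$ on the order of $u$ in \cite{FG} cannot be avoided.
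\end{remark}

For H\"ormander's Sobolev wavefront set there is no gap at all.

\begin{thm}\label{thm:Hs}
Let $H$ be resolving, let $\psi$ be admissible, and let $s_0<s$. Suppose that
\begin{equation}\label{eq:rs}
r-\tfrac{d-1}2\succeq\Theta(s,s_0).
\end{equation}
Then for every $u\in\SSS'$ that is $\HH^{s_0}$-regular at $x$,
\[
(x,\omega)\text{ is $\HH^s$-regular for all }\omega\in\Sigma\iff u\text{ satisfies }\SQ(s).
\]
The implication ``$\Leftarrow$'' needs no assumption on $r$ or on the regularity at $x$. If \eqref{eq:rs} fails, then ``$\Rightarrow$'' fails for some $u$ that is $\HH^{s_0}$-regular at $x$.
\end{thm}

\begin{proof}
The implication ``$\Leftarrow$'' follows from Theorem \ref{thm:general}(b) and \eqref{eq:opposite}. Put $\sigma=r-(d-1)/2>0$, and let $m=m_{K_o}$ be as in \eqref{eq:planch}.

Assume \eqref{eq:rs}, so that $\sigma>s$. By Lemmas \ref{lem:local} and \ref{lem:upper}(b) and by \eqref{eq:planch}, it suffices to show the following for any given $\epsilon>0$, with small $W$ and large $R$:
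\[
m(\eta)\lesssim\jb\eta^{2s}\ \text{ on }\Gamma_\epsilon,\qquad m(\eta)\lesssim\jb\eta^{2s_0}\ \text{ on }\OO\setminus\Gamma_\epsilon.
\]
For $v=h^T\eta$ we have $\varrho(h)=|v_1/\eta_1|$. So Lemma \ref{lem:structure}(b) and \eqref{eq:moments} give
\[
m(\eta)\lesssim|\eta_1|^{2s}\int_{K_o^T\eta}|v_1|^{2(\sigma-s)-1}\jb v^{-M}\dd v,\qquad K_o^T\eta=\{h^T\eta:h\in K_o\}.
\]
The integral is bounded, and $|v_1|\le|\eta_1|$ on its domain. Hence $m(\eta)\lesssim\min\{|\eta_1|^{2s},|\eta_1|^{2\sigma}\}$, which proves the first bound.

Now let $\eta\notin\Gamma_\epsilon$. By \eqref{eq:threshold} and Lemma \ref{lem:upper}(a),
\[
\varrho(h)^{\sigma-s}\lesssim\kappa(\varrho(h))^{-(\sigma-s_0)}\lesssim(\jb v/\jb\eta)^{\sigma-s_0}.
\]
So $|v_1|\lesssim|\eta_1|\jb\eta^{-\gamma}\jb v^\gamma$ on $K_o^T\eta$, where $\gamma=(\sigma-s_0)/(\sigma-s)$. Lemma \ref{lem:upper}(c) gives $m(\eta)\lesssim|\eta_1|^{2\sigma}\jb\eta^{-2(\sigma-s_0)}\lesssim\jb\eta^{2s_0}$. This is the second bound.

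Conversely, suppose that ``$\Rightarrow$'' holds and that $r<\infty$. Assume $\xi\in V$, and use the notation of Lemma \ref{lem:lower}. For $c\in\ell^1(\RR^d\setminus\Gamma_\epsilon)$, the distribution $\sum_\eta c_\eta\jb\eta^{-s_0}e_\eta$ is $\HH^{s_0}$-regular at $x$, and $(x,\pm\xi)$ are regular for it. So it satisfies $\SQ(s)$. By Lemma \ref{lem:baire} and \eqref{eq:FT}, there are $W,R$ such that $m(\eta)\lesssim\jb\eta^{2s_0}$ for all $\eta\notin\Gamma_\epsilon$.

Choose a compact neighborhood $Q$ of the identity such that, for large $k$, we have $Qa_k^Y\subset K_o$, and the sets $g^{-T}A_kB$, $g\in Q$, lie in
\[
D_k=\{\eta\notin\Gamma_\epsilon:\ C^{-1}\kappa_k\le|\eta|\le C\kappa_k\}.
\]
For $h=ga_k^Y$ and $\eta\in g^{-T}A_kB$, Lemma \ref{lem:lower}(b) gives $|\widehat\psi(h^T\eta)|\gtrsim(a_k\kappa_k)^r$. By Lemma \ref{lem:structure}(b), $\mu_H(Qa_k^Y)\asymp a_k^{\tau-d}$. Therefore
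\[
\kappa_k^{2s_0+d}\gtrsim\int_{D_k}m(\eta)\dd\eta\gtrsim a_k^{\tau-d}\cdot a_k^{-2s}\cdot\kappa_ka_k^{1-\tau}\cdot(a_k\kappa_k)^{2r}.
\]
This says that $a_k^{\sigma-s}\kappa_k^{\sigma-s_0}$ is bounded, which forces \eqref{eq:rs}.
\end{proof}

\section{Optimality of the exponents}\label{sect:sharp}

It remains to show that the gap in Theorem \ref{thm:N} is genuine. The reason is that moduli cannot tell whether the energy at a given scale sits at one frequency or is spread over many. For the first alternative we use Example \ref{ex:lac}. For the second we use random Fourier series, a classical device for such purposes \cite{Ka}. One such series may have small coefficients at some points, but finitely many independent ones are never simultaneously small.

\begin{lem}\label{lem:random}
Let $H$ be resolving, $0\ne\psi\in\SSS$, $N\in\RR$ and $\epsilon>0$. There are $u_1,\dots,u_J\in\SSS'$, each $N$-regular at every point, and $W,R$ such that
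\[
\sum_{j=1}^J|W_\psi u_j(y,h)|\ge\varrho(h)^{N+\epsilon}\qquad(y\in\RR^d,\ h\in K_o(W,V,R)).
\]
\end{lem}

\begin{proof}
Let $\beta=N+\epsilon/2$, and let $u=\sum_{k\in\ZZ^d}\gamma_k\jb k^{-\beta}e_k$ with independent standard complex Gaussians $\gamma_k$. Almost surely the coefficients are $O(\jb k^{-N})$. In that event $u$ is $N$-regular at every point, by Peetre's inequality. By \eqref{eq:FT},
\begin{equation}\label{eq:series}
W_\psi u(y,h)=|\det h|^{1/2}\sum_k\gamma_k\jb k^{-\beta}\,\overline{\widehat\psi(h^Tk)}\,e_k(y).
\end{equation}
Fix a closed ball $B\subset\OO$ on which $\widehat\psi$ has no zero. For large $R$, $\|h\|$ is small on $K_o$, so $\gtrsim|\det h|^{-1}$ points of the lattice $h^T\ZZ^d$ lie in $B$. The corresponding $k$ satisfy $\jb k\asymp\varrho(h)^{-1}$, by \eqref{eq:twosided}. Hence \eqref{eq:series} is a centered complex Gaussian of variance $\gtrsim\varrho(h)^{2\beta}$, and
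\begin{equation}\label{eq:smallball}
\mathbb P\big(|W_\psi u(y,h)|\le\varrho(h)^{N+\epsilon}\big)\lesssim\varrho(h)^\epsilon.
\end{equation}

Let $Z_n=\{(y,h)\in[0,1]^d\times K_o:2^{-n-1}<\varrho(h)\le2^{-n}\}$. These are uniformly bounded subsets of $\RR^d\times\RR^{d\times d}$, and $\|h^{-1}\|\lesssim2^n$ on $Z_n$. The latter bound persists on a $c2^{-n}$-neighborhood of $Z_n$, where \eqref{eq:series} is still defined and $\jb{h^Tk}\gtrsim2^{-n}\jb k$. Termwise differentiation shows that on this neighborhood the gradient of \eqref{eq:series} in $(y,h)$ is almost surely at most $C(u)2^{nM}$. Here $M\ge0$ depends only on $N$ and $d$.

Put $M'=M+|N|+\epsilon+2$, and choose a $2^{-nM'}$-dense subset of $Z_n$ with $\lesssim2^{nM'(d+d^2)}$ elements. Let $u_1,\dots,u_J$ be independent copies of $u$, with $J\epsilon>M'(d+d^2)$. By \eqref{eq:smallball} and the Borel--Cantelli lemma, almost surely $\max_j|W_\psi u_j|>\varrho^{N+\epsilon}$ at all points of these subsets, for all large $n$. The gradient bound extends this to $\max_j|W_\psi u_j|\gtrsim\varrho^{N+\epsilon}$ on all of $Z_n$, for large $n$. Fix such a realization, increase $R$, multiply the $u_j$ by a constant, and use periodicity in $y$.
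\end{proof}

\begin{thm}\label{thm:sharp}
Let $H$ be resolving, and let $0\ne\psi\in\SSS$ have $r\ge N$ vanishing moments. Let $1\le p\le\infty$ and $\epsilon>0$.
\begin{enumerate}
\item[(a)] Some $u$ that is $N$-regular at every point violates $\DD_p(N-\tau_p+\epsilon)$.
\item[(b)] Some $u$ for which $(x,\xi)$ is not $N$-regular satisfies $\DD_p(N+\tau/2-\epsilon)$.
\item[(c)] There are $u_1,\dots,u_J$, each $N$-regular at every point, and $u_0$, for which $(x,\xi)$ is not $(N-\tau/2+\epsilon)$-regular, such that
\[
|W_\psi u_0|\le|W_\psi u_1|+\dots+|W_\psi u_J|\qquad\text{on some set }\RR^d\times K_o(W,V,R).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) For $p\le2$, apply Lemma \ref{lem:random} with $\epsilon/2$. At least one of the $u_j$ must violate $\DD_p(N+\epsilon)$.

For $p\ge2$, assume $\xi\in V$, and let $B\subset\OO$ be a closed ball on which $\widehat\psi$ has no zero. For small $a$ put
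\[
\widehat{u_a}(\eta)=a^Ne^{-2\pi i x\cdot\eta}\,(1_B\widehat\psi)(a^{Y^T}\eta).
\]
By \eqref{eq:twosided}, these functions are bounded in the space $X=\{u:\jb\cdot^N\widehat u\in L^\infty\}$. Moreover
\[
W_\psi u_a(y,a^Y)=a^{N-\tau/2}\,\FF^{-1}\big[1_B|\widehat\psi|^2\big]\big(a^{-Y}(y-x)\big).
\]
For every $U$, the $L^p(U)$ norm of this function is $\gtrsim a^{N-\tau_p}$ for small $a$. Now apply Lemma \ref{lem:baire}.

(b) Let $\beta<r$. By \eqref{eq:FT}, \eqref{eq:moments} and Lemma \ref{lem:structure}(a), with $\varrho=\varrho(h)$ and large $M$,
\begin{equation}\label{eq:lacbound}
|W_\psi u^\beta(y,h)|\lesssim\varrho^{\tau/2}\sum_{k\ge0}2^{-k\beta}\min\{(2^k\varrho)^r,(2^k\varrho)^{-M}\}\lesssim\varrho^{\beta+\tau/2}.
\end{equation}
Take $\beta=N-\epsilon$ and use Example \ref{ex:lac}.

(c) We may assume $\epsilon<\tau$. Take $u_1,\dots,u_J$ from Lemma \ref{lem:random}, applied with $\epsilon/2$. Let $u_0$ be a small positive multiple of $u^\beta$ with $\beta=N-\tau/2+\epsilon/2$, and use \eqref{eq:lacbound}.
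\end{proof}

\begin{remark}
Call a criterion \emph{solid} if $u_0$ satisfies it whenever $u_1,\dots,u_J$ do and $|W_\psi u_0|\le\sum_{j\ge1}|W_\psi u_j|$ on some $U\times K_o$. All weighted mixed norm conditions are of this kind. By (c), a solid criterion that is necessary for $N$-regularity cannot be sufficient for any order greater than $N-\tau/2$. By Theorem \ref{thm:N}, given enough vanishing moments, $\DD_2(N)$ is necessary for $N$-regularity and sufficient for $(N-\tau/2)$-regularity. So $\DD_2(N)$ is optimal among all solid criteria, and the phases in Theorem \ref{thm:exact} are indispensable.
\end{remark}

For pointwise estimates such as \eqref{eq:ideal}, no assumption on the group or on the wavelet is needed.

\begin{thm}\label{thm:noweight}
Let $H$ be any irreducibly admissible group, $\psi\in\SSS$, $N>0$ and $w:H\to(0,\infty)$. Suppose that $\PP(w)$ holds for every $u\in\SSS'$ for which $(x,\pm\xi)$ are $N$-regular. Then $\PP(w)$ also holds for some $u$ for which $(x,\xi)$ is not $N$-regular.
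\end{thm}

\begin{proof}
If $H$ is not resolving, then $\PP(w)$ holds on all of $L^2$ by Theorem \ref{thm:groups}, and Example \ref{ex:lac} applies. So let $H$ be resolving and $\psi\ne0$. Apply Lemma \ref{lem:baire} to $X=\{u:\jb\cdot^N\widehat u\in L^\infty\}$ and evaluate at $y=x$. On some $K_o$ we obtain
\[
w(h)\gtrsim|\det h|^{1/2}I(h),\qquad I(h)=\int\jb\eta^{-N}|\widehat\psi(h^T\eta)|\dd\eta.
\]
By \eqref{eq:twosided}, $I(h)\gtrsim\varrho^{N-\tau}$, where $\varrho=\varrho(h)$. By \eqref{eq:norms}, there is $\theta\in(0,1)$ with $\|h\|\lesssim\varrho^{3\theta}$.

Let $2^k\le\varrho^{-2}$, and let $B_k$ be the ball with center $2^k\xi$ and radius $2^{k\theta}$. On $B_k$, the function $\widehat\psi(h^T\cdot)$ differs from a polynomial of degree less than $L$ by $O((\|h\|2^{k\theta})^L)=O(\varrho^{\theta L})$. The value of such a polynomial at the center is at most $C_L$ times the mean of its modulus over the ball. Hence
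\[
|\widehat\psi(2^kh^T\xi)|\lesssim2^{k(N-\theta d)}I(h)+\varrho^{\theta L}.
\]
If $2^k>\varrho^{-2}$, then $|2^kh^T\xi|\gtrsim\varrho^{-1}$, so the same bound holds by the decay of $\widehat\psi$. For large $L$, the last term is $\lesssim I(h)$. Now choose $\beta$ with $\max\{0,N-\theta d\}<\beta<N$. Summation over $k$ gives $|W_\psi u^\beta(y,h)|\lesssim|\det h|^{1/2}I(h)\lesssim w(h)$, and Example \ref{ex:lac} finishes the proof.
\end{proof}

\section{Shearlet dilation groups}\label{sect:shearlet}

A generalized shearlet dilation group is an irreducibly admissible group of the form $H=\pm DS$. Here $S$ is a connected abelian group of unipotent upper triangular matrices, and $D=\exp(\RR Y)$ with $Y=\mathrm{diag}(1,\lambda_2,\dots,\lambda_d)$. Such a group acts freely on $\OO=(\RR\setminus\{0\})\times\RR^{d-1}$; see \cite[Section 2]{ADDDF}.

The matrix $Y$ is the scaling generator at $(1,0,\dots,0)^T$. Hence $\lmin$ and $\lmax$ are the extreme values among $\lambda_2,\dots,\lambda_d$, and $\tau=1+\lambda_2+\dots+\lambda_d$. Since $Y$ is diagonal, $\nu=0$. By Theorem \ref{thm:groups}, the condition $0<\lambda_i<1$, whose sufficiency for resolving the wavefront set was shown in \cite{ADDDF}, is also necessary.

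\begin{thm}\label{thm:shearlet}
Let $H$ be a generalized shearlet dilation group with $0<\lambda_i<1$ for $2\le i\le d$. Let $0\ne\psi\in C_c^\infty(\RR^d)$ have $r$ vanishing moments. Let $u\in\SSS'$ have order $N(u)$, and let $N>0$.
\begin{enumerate}
\item[(a)] Suppose that $r\ge\dfrac{N+\lmax N(u)}{1-\lmax}-1$. If $(x,\pm\xi)$ are $N$-regular, then
\[
|W_\psi u(y,h)|\lesssim\|h\|^{(N-\tau/2)/\lmin}\qquad\text{on some }U\times K_o.
\]
Neither the exponent nor the bound on $r$ can be improved.
\item[(b)] If $|W_\psi u(y,h)|\lesssim\|h\|^{(N+\tau/2)/\lmin}$ on some $U\times K_o$, then $(x,\pm\xi)$ are $N$-regular. For $r\ge N$, the exponent cannot be improved.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:factor}, $\|h\|\asymp\varrho(h)^{\lmin}$ on $K_o$. Since $\widehat\psi$ is analytic, it does not vanish identically on $V$, and $\Sigma=\{\pm\xi\}$. Apply Theorem \ref{thm:N} with $p=\infty$ and $N_0=-N(u)$. The optimality statements follow from Remark \ref{rem:order} and Theorem \ref{thm:sharp}(a),(b). In (a), the distribution furnished by the proof of Theorem \ref{thm:sharp}(a) has $\widehat u=O(\jb\eta^{-N})$, and the moment assumption is not used there.
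\end{proof}

\subsection{Discussion and comparison with earlier results}

In \cite[Theorem 6.12]{FG} the gap between the two exponents grows linearly in $N$. In Theorem \ref{thm:shearlet} it equals $\tau/\lmin$ for all $N$. The additional assumption $\lmin+\lmax\ge1$ made there is not needed, and the shearing subgroup has no influence on any of our exponents or thresholds.

For parabolic shearlets in the plane we have $\lmin=\lmax=1/2$, and $\varrho(h)$ is the usual scale parameter $a$. The optimal rates are $a^{N-3/4}$ and $a^{N+3/4}$, and the optimal moment condition is
\[
r\ge2N+N(u)-1.
\]
The formulas of \cite[Theorem 6.12]{FG} require at least $r>60+6N+19N(u)$ in this case. The direct theorem of Grohs \cite[Theorem 3.1]{Gr}, for $u\in L^2$, gives a bound containing the terms $a^{\alpha N-3/4}+a^{(1-\alpha)r}$ with $1/2<\alpha<1$. It approaches the optimal rate only as $r\to\infty$. On the other hand, it allows generators outside the Schwartz class, which we do not treat.

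In the same setting, Theorem \ref{thm:Hs} recovers the square function criterion of \cite[Theorem 3]{HPS} for bandlimited shearlets. For $u\in L^2$ and $s>0$, it shows that a smooth compactly supported shearlet can be used if and only if $r\ge2s+\frac12$.

Finally, resolving groups need not be shearlet groups. Let $A$ be any real $(d-1)\times(d-1)$ matrix whose eigenvalues have real parts in $(0,1)$. Then the matrices
\[
\pm\begin{pmatrix}a&t^T\\0&a^A\end{pmatrix},\qquad a>0,\ t\in\RR^{d-1},
\]
form a resolving group with $\Lambda=A^T$. So the case $\nu>0$, in which the endpoint in \eqref{eq:rN} and \eqref{eq:rs} is excluded, does occur. At the other extreme, the similitude and diagonal groups have $Y=\mathrm{id}$ and are not resolving, in accordance with \cite[Lemma 4.10]{FeFuVo}. Even for these groups, Theorem \ref{thm:exact} characterizes the $N$-regular directed points by a single, arbitrary wavelet.

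\end{document}
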